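\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\Fc}{\cF_{\rm c}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{About the metric approximation of group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable group with a residually nilpotent normal subgroup and LEF quotient is approximable by finite groups with commutator-contractive length functions. Consequently, such approximations exist for some groups that are neither sofic nor MF. They exist for all solvable groups of derived length three, but not for all of derived length four. For a simple group they exist only if it is LEF. This answers the three questions of Thom on this property.
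\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the approximation of infinite groups by finite metric groups in which commutators of short elements are much shorter still. Thom \cite{Th} introduced this condition at a time when no non-sofic group was known. He regarded it as apparently the most restrictive non-trivial form of metric approximation, and proved that Higman's group does not satisfy it. Non-sofic groups \cite{OAI,KT} and non-MF groups \cite{Ec} have since been found. We show that Thom's condition is much less restrictive than it seemed, and that it is independent of both soficity and the MF property.

We first recall the definitions. Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$, and the lower central series starts with $\gamma_1(G)=G$.

\begin{definition}
An \emph{invariant pseudo-length function} on a group $C$ is a conjugation-invariant map $\ell\colon C\to[0,1]$ with
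$$\ell(e)=0,\qquad \ell(g^{-1})=\ell(g),\qquad \ell(gh)\le\ell(g)+\ell(h).$$
It is an \emph{invariant length function} if it vanishes only at $e$. It is \emph{commutator-contractive} if $\ell([g,h])\le4\,\ell(g)\ell(h)$ for all $g,h$. We write $d(g,h)=\ell(gh^{-1})$. The class of finite groups with a commutator-contractive invariant length function is denoted by $\Fc$.
\end{definition}

\begin{definition}\label{approx}
Let $\mathcal C$ be a class of groups with invariant length functions. A countable group $G$ is \emph{$\mathcal C$-approximable} if there are numbers $\delta_g>0$, for $g\ne e$, with the following property. For each finite $E\subset G$ and each $\varepsilon>0$, there are $C\in\mathcal C$ and a map $\varphi\colon G\to C$ such that $\varphi(e)=e$ and
$$d(\varphi(gh),\varphi(g)\varphi(h))<\varepsilon\quad(g,h\in E),\qquad \ell(\varphi(g))\ge\delta_g\quad(g\in E\setminus\{e\}).$$
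\end{definition}

An equivalent condition is that $G$ embeds into a metric ultraproduct of members of $\mathcal C$, see \cite{Th}. Symmetric groups with the Hamming metric give the \emph{sofic} groups. The class $\cU_{\|.\|}$ of unitary groups with the operator norm gives the \emph{MF} groups. Finite groups with arbitrary invariant length functions give the \emph{weakly sofic} groups, and finite groups with the discrete metric give the \emph{LEF} groups \cite{VG}. Residually finite groups are LEF, and LEF groups are $\Fc$-approximable.

Three questions are raised in \cite{Th}. Is there an $\Fc$-approximable group that is not LEF? Is every amenable group $\Fc$-approximable? Is every MF group $\Fc$-approximable?

Several later results bear on them. Holt and Rees \cite{HR} showed that $\Fc$-approximability is preserved by restricted wreath products with residually finite groups. Carri\'on, Dadarlat and Eckhardt \cite{CDE} constructed operator norm approximations of a central quotient of Abels' group that is not LEF. This is the closest precedent for the first question. Glebsky \cite{Gl2} proved that an extension with residually finite kernel and weakly sofic quotient is weakly sofic. On the negative side, Glebsky \cite{Gl1} and Nikolov, Schneider and Thom \cite{NST} found obstructions to approximation by finite nilpotent and finite solvable groups.

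Our main result, Theorem \ref{main}, says that \emph{a countable group is $\Fc$-approximable as soon as it has a residually nilpotent normal subgroup with LEF quotient}. The extension need not split, and no finiteness condition is imposed on the kernel. Theorem \ref{obstr} is a partial converse. Together they give the following.
\begin{enumerate}
\item There is a finitely generated $\Fc$-approximable group that is neither sofic nor MF.
\item All countable solvable groups of derived length at most three are $\Fc$-approximable. Some finitely generated solvable group of derived length four is not, although it is amenable, sofic and MF.
\item A countable simple group is $\Fc$-approximable if and only if it is LEF.
\item A finitely presented group has a non-trivial $\Fc$-approximable quotient if and only if it has a non-trivial finite quotient.
\end{enumerate}
So the answers to the three questions are yes, no and no, and (4) contains the theorem on Higman's group.

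Two things are not achieved here. Our necessary and sufficient conditions do not coincide, so we do not obtain a full algebraic description of the $\Fc$-approximable groups. We also do not decide the strong form of the third question, namely whether every MF group is weakly sofic.

\section{Finite groups with an invariant length function}

Every invariant pseudo-length function satisfies
\begin{equation}\label{lip}
\begin{gathered}
\ell([g,h])\le2\min\{\ell(g),\ell(h)\},\\
d([g,h],[g',h'])\le2d(g,g')+2d(h,h').
\end{gathered}
\end{equation}
The elements of length zero form a normal subgroup, and $\ell$ induces a length function on the quotient. The class $\Fc$ is closed under subgroups and under finite products with the maximum of the lengths. It is also closed under quotients, where the length of a coset is the least length of a representative.

For $C\in\Fc$, let $K(C)$ be the normal subgroup generated by the elements of length at most $1/8$. We recall the form of Zassenhaus' lemma proved in \cite{Th}.

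\begin{lemma}\label{zas}
The group $K(C)$ is nilpotent.
\end{lemma}
\begin{proof}
Taking the commutator with an element of length at most $1/8$ at least halves the length. Since $C$ is finite, all sufficiently long iterated commutators of the generators of $K(C)$ are trivial.
\end{proof}

The first ingredient of the main theorem is a converse. It is essential that the bound below depends only on $\eta$ and the nilpotency class.

\begin{proposition}\label{conv}
Let $C$ be a group, and let $T=T^{-1}$ be a conjugation-invariant subset that generates a nilpotent subgroup of class at most $c$. Let $0<\eta<1$. There is a commutator-contractive invariant pseudo-length function $\ell$ on $C$ such that
\begin{enumerate}
\item $\ell(t)\le\eta$ for all $t\in T$;
\item $\ell(g)=1$ unless $g$ is a product of at most $(4/\eta)^c$ elements of $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $T_1=T$, and for $j\ge2$ put
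$$T_j=\{[a,b]\mid a\in T_i,\ b\in T_{j-i},\ 1\le i<j\}.$$
These sets are closed under inversion and conjugation. We have $T_j\subset\gamma_j(\langle T\rangle)$, so $T_j\subset\{e\}$ for $j>c$. By induction, each element of $T_j$ is a product of at most $4^{j-1}$ elements of $T$. Define
$$|g|=\inf\Big\{\sum_{i=1}^m\eta^{j_i}\ \Big|\ g=t_1\cdots t_m,\ t_i\in T_{j_i},\ m\ge0\Big\}\in[0,\infty].$$
Then $\ell(g)=\min\{1,|g|\}$ is an invariant pseudo-length function satisfying (1).

Consider the identities
$$[aa',b]=a[a',b]a^{-1}\,[a,b],\qquad [a,bb']=[a,b]\,b[a,b']b^{-1}.$$
They show that $[a_1\cdots a_m,b_1\cdots b_n]$ is a product of conjugates of the $[a_i,b_j]$, with one factor for each pair $(i,j)$. Hence $|[g,h]|\le|g|\,|h|$ whenever $|g|$ and $|h|$ are finite. This gives contractivity if $\ell(g),\ell(h)<1$. If one of the two lengths is $1$, contractivity follows from \eqref{lip}.

Finally, let $|g|<1$. Choose an expression of $g$ with total weight less than $1$ and delete its trivial factors. Each remaining factor has weight at least $\eta^c$, so there are fewer than $\eta^{-c}$ of them. Each is a product of at most $4^c$ elements of $T$. This proves (2).
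\end{proof}

The remaining lemmas will provide obstructions. The proof of the first follows the two-step argument used for Higman's group in \cite{Th}, in which a rough bound is improved by contractivity.

\begin{lemma}\label{perfect}
Let $C\in\Fc$ and $X\subset K(C)$. Let $m\ge1$ and $\varepsilon\le1/(72m^2)$. Suppose that each $x\in X$ is within distance $\varepsilon$ of a product of at most $m$ commutators $[y,z]$, where $y$ and $z$ are conjugate in $C$ to elements of $X\cup X^{-1}$. Then $\ell(x)\le2\varepsilon$ for all $x\in X$.
\end{lemma}
\begin{proof}
Let $K^{(0)}=K(C),K^{(1)},\dots$ be the derived series. Let $\mu_j$ be the largest length of the image of an element of $X$ in $C/K^{(j)}$. By Lemma \ref{zas}, it suffices to prove that $\mu_j\le2\varepsilon$ for all $j$. We have $\mu_0=0$.

Assume that $\mu_j\le2\varepsilon$. Any $y,z$ as in the statement are within $2\varepsilon$ of elements $u,v\in K^{(j)}$. By \eqref{lip}, $[y,z]$ is within $8\varepsilon$ of $[u,v]\in K^{(j+1)}$. Thus
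$$\mu_{j+1}\le\varepsilon+8m\varepsilon\le9m\varepsilon\le\frac1{8m}.$$
Contractivity in $C/K^{(j+1)}$ now gives
$$\mu_{j+1}\le\varepsilon+4m\mu_{j+1}^2\le\varepsilon+\tfrac12\mu_{j+1}.$$
Hence $\mu_{j+1}\le2\varepsilon$.
\end{proof}

For a finite nilpotent group $K$ and a prime $p$, write $K=K_p\times K_{p'}$, where $K_p$ is the Sylow $p$-subgroup. Write $g=g_pg_{p'}$ accordingly.

\begin{lemma}\label{width}
Let $K$ be a finite nilpotent group with an invariant length function, and let $a,b\in K$. Let $r_1,r_2$ be words in two letters $u,v$ such that the abelianization of $\langle u,v\mid r_1,r_2\rangle$ is a $p$-group. Then
$$\ell([a,b]_{p'})\le2\ell(r_1(a,b))+2\ell(r_2(a,b)).$$
\end{lemma}
\begin{proof}
Put $P=\langle a_{p'},b_{p'}\rangle$ and $s_i=r_i(a,b)_{p'}$. The quotient of $P/[P,P]$ by the images of $s_1,s_2$ is a $p$-group of order prime to $p$, so it is trivial. As $P$ is nilpotent, $s_1$ and $s_2$ generate $P$.

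Every element of $[P,P]$ therefore has the form $[g_1,s_1][g_2,s_2]$ with $g_i\in P$. This is a standard fact, see \cite[Section 1.2]{Se}. It follows by induction on the class $c\ge2$ of $P$. Indeed, each element of the central subgroup $\gamma_c(P)$ is of the form $[u_1,s_1][u_2,s_2]$ with $u_i\in\gamma_{c-1}(P)$, and $[g_iu_i,s_i]=[g_i,s_i][u_i,s_i]$.

Apply this to $[a,b]_{p'}\in[P,P]$. Since $g_i\in K_{p'}$, we have $[g_i,s_i]=[g_i,r_i(a,b)]$. The claim follows from \eqref{lip}.
\end{proof}

\begin{lemma}\label{primes}
Let $K$ be a finite nilpotent group with an invariant length function, and let $x,t,y\in K$. If the four elements
$$x^2,\qquad t^3,\qquad xyx^{-1}y,\qquad tyt^{-1}y^{-2}$$
have length at most $\varepsilon$, then $\ell(y)\le46\varepsilon$.
\end{lemma}
\begin{proof}
The group $\langle u,v\mid u^3,uvu^{-1}v^{-2}\rangle$ has abelianization $\Z/3\Z$. By Lemma \ref{width}, $[t,y]$ is within $4\varepsilon$ of an element $z\in K_3$. Since $d([t,y],y)\le\varepsilon$, we get
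$$d(y,z)\le5\varepsilon,\qquad \ell(xzx^{-1}z)\le11\varepsilon.$$
The group $\langle u,v\mid u^2,uvu^{-1}v\rangle$ has abelianization $(\Z/2\Z)^2$. Moreover $[x,z]$ lies in $K_3$, so it equals $[x,z]_{2'}$. Lemma \ref{width} gives $\ell([x,z])\le24\varepsilon$. From $xzx^{-1}z=[x,z]z^2$ we obtain $\ell(z^2)\le35\varepsilon$, and hence $\ell(y^2)\le45\varepsilon$. Therefore $\ell(y)=\ell(tyt^{-1})\le46\varepsilon$.
\end{proof}

\section{The main result}

Let $N$ be a nilpotent normal subgroup of $G$ such that $G/N$ is LEF. In general the extension cannot be reproduced over a finite model of $G/N$. However, it can be reproduced near any $k$ prescribed points of a good enough model, and there are only finitely many choices of these points. In view of Proposition \ref{conv}, this will be sufficient.

\begin{proposition}\label{local}
Let $N\lhd G$ be nilpotent of class at most $c$, and let $G/N$ be LEF. Let $F$ be a finitely generated free group and $\pi\colon F\to G$ a homomorphism. Let $R\subset\ker\pi$ be finite and non-empty, let $w\in F\setminus\ker\pi$, and let $k\ge1$. Then there is a surjection $\varphi\colon F\to C$ onto a finite group such that
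\begin{enumerate}
\item the normal closure of $\varphi(R)$ is nilpotent of class at most $c$;
\item $\varphi(w)$ is not a product of $k$ or fewer conjugates of elements of $\varphi(R)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a basis of $F$, and write $|\cdot|$ for word length. Put $M=\pi^{-1}(N)$ and $s=|w|+k\max_{r\in R}|r|$. The group $F/M$ is LEF. Hence there is a normal subgroup $L\lhd F$ of finite index that contains exactly the same elements of length at most $2s+1$ as $M$. In particular, $R\subset L$. If $w\notin M$, we can take $C=F/L$. So assume that $w\in M$, and hence $w\in L$.

Let $\Delta$ be the Cayley graph of $F/L$, with one oriented edge for each vertex and each basis element. Reading labels identifies $\pi_1(\Delta,e)$ with $L$. Consider a tuple
$$\tau=((q_1,r_1),\dots,(q_j,r_j)),\qquad q_i\in F/L,\quad r_i\in R,\quad 0\le j\le k.$$
We claim that there is a homomorphism $\theta_\tau\colon L\to N$ such that
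\begin{equation}\label{theta}
\theta_\tau(w)=\pi(w),\qquad \theta_\tau(ur_iu^{-1})=e\quad\text{whenever } uL=q_i.
\end{equation}

Let $Y\subset\Delta$ be the union of the loop labelled $w$ at $e$ and the loops labelled $r_i$ at $q_i$. It has at most $s$ edges. Choose a root in each component of $Y$, taking $e$ in the component that contains it. For each vertex $v$ of $Y$, choose a word $p_v$ of length at most $s$ that labels a path in $Y$ from the root to $v$. At a root, choose the empty word.

Consider an edge of $Y$ from $v$ to $v'$, labelled by the basis element $a$. The word $p_vap_{v'}^{-1}$ labels a loop, so it lies in $L$. Its length is at most $2s+1$, so it also lies in $M$. Assign to this edge the value
$$\pi(p_vap_{v'}^{-1})\in N.$$
Assign the value $e$ to all edges outside $Y$, and inverse values to reversed edges. Multiplying values along loops defines a homomorphism $\theta_\tau\colon L\to N$.

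Along a path in $Y$ the product telescopes. The loop labelled $w$ at $e$ thus has value $\pi(w)$. The loop labelled $r_i$ at $q_i$ has value $\pi(p_{q_i}r_ip_{q_i}^{-1})=e$. If $uL=q_i$, then $ur_iu^{-1}$ labels a path that goes from $e$ to $q_i$, runs through this loop, and returns the way it came. Its value is therefore $e$, however long $u$ is. This proves \eqref{theta}.

The group $L$ is finitely generated. Hence $\theta_\tau(L)$ is a finitely generated nilpotent group, and so it is residually finite. It follows that there is a normal subgroup $L_\tau\lhd L$ of finite index that contains $\ker\theta_\tau$ but not $w$.

Let $L'$ be the intersection of all $F$-conjugates of all the $L_\tau$. There are finitely many tuples $\tau$, so $C=F/L'$ is finite. Since $\gamma_{c+1}(L)\subset L'$ and $R\subset L$, assertion (1) holds.

Suppose that $w\in u_1r_1u_1^{-1}\cdots u_jr_ju_j^{-1}L'$ with $j\le k$, $u_i\in F$ and $r_i\in R$. Let $\tau$ consist of the pairs $(u_iL,r_i)$. By \eqref{theta}, every $u_ir_iu_i^{-1}$ lies in $L_\tau$. Hence $w\in L_\tau$, a contradiction. This proves (2).
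\end{proof}

\begin{theorem}\label{main}
Let $G$ be a countable group with a residually nilpotent normal subgroup $N$ such that $G/N$ is LEF. Then $G$ is $\Fc$-approximable, with $\delta_g=1$ for all $g\ne e$.
\end{theorem}
\begin{proof}
Let $E\subset G$ be finite with $e\in E$, and let $0<\eta<\varepsilon<1$. Let $F$ be free on symbols $x_g$ for $g\in E^2\setminus\{e\}$, and put $x_e=e$. Let $\pi\colon F\to G$ send $x_g$ to $g$. Let $R$ consist of the words $x_gx_hx_{gh}^{-1}$, for $g,h\in E$, and their inverses.

Fix $g\in E\setminus\{e\}$ and choose $c\ge1$ with $g\notin\gamma_{c+1}(N)$. Apply Proposition \ref{local} to $G/\gamma_{c+1}(N)$, with $w=x_g$ and an integer $k\ge(4/\eta)^c$. This gives a finite quotient $C_g$ of $F$. Apply Proposition \ref{conv} to the set of all conjugates of the image of $R$ in $C_g$. We obtain a commutator-contractive invariant pseudo-length function on $C_g$. It is at most $\eta$ on the image of $R$, and it equals $1$ on the image of $x_g$.

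Give $\prod_gC_g$ the maximum of these functions, and divide by the elements of length zero. The result is a group $C\in\Fc$ together with a homomorphism $\psi\colon F\to C$. Put $\varphi(g)=\psi(x_g)$ for $g\in E^2$, and $\varphi(g)=e$ otherwise. This map satisfies Definition \ref{approx}.
\end{proof}

For instance, the theorem applies to all countable central extensions of residually finite groups. It also applies to the groups of Kun and Thom. For a prime power $q$ and integers $r,m\ge3$, put
$$\Gamma={\rm EL}_r(\F_q[z_1,\dots,z_m]),\qquad \Lambda={\rm EL}_r(\F_q[z_1^{\pm1},\dots,z_m^{\pm1}])\rtimes{\rm SL}_m(\Z),$$
where ${\rm SL}_m(\Z)$ acts by monomial substitutions. By \cite[Theorems A and E]{KT}, both groups are residually finite and have property (T), and the finitely generated groups
$$W=\Big(\bigoplus_{\Lambda/\Gamma}\Z/2\Z\Big)\rtimes\Lambda\qquad\text{and}\qquad\Lambda*_\Gamma\Lambda$$
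are not sofic. See also the account in \cite{Er}.

\begin{corollary}\label{nonsofic}
The non-sofic groups $W$ and $\Lambda*_\Gamma\Lambda$ are $\Fc$-approximable. Moreover, $W$ is not MF.
\end{corollary}
\begin{proof}
The kernel of $W\to\Lambda$ is abelian. The kernel of the folding map $\Lambda*_\Gamma\Lambda\to\Lambda$ acts freely on the Bass--Serre tree, so it is free and hence residually nilpotent. Thus Theorem \ref{main} applies to both groups.

The last assertion rests on the obstruction from Kazhdan projections, compare \cite{Ec}. We claim no novelty for it, but include a proof. The substitution $z_1\mapsto z_1z_2$ gives $t\in\Lambda$ with $t\Gamma t^{-1}\subsetneq\Gamma$. Let $b\in W$ generate the summand at $t\Gamma$. Suppose that $\pi$ embeds $W$ into the unitary group of a norm ultraproduct $\prod_\omega M_{d_n}(\mathbb C)$. For $\gamma\in\Gamma$ put
$$\beta(\gamma)=\pi(b)-\pi(\gamma b\gamma^{-1}).$$
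This is a cocycle for the conjugation action of $\Gamma$, and it vanishes exactly on $t\Gamma t^{-1}$.

Each $\beta(\gamma)$ is a difference of commuting self-adjoint unitaries. So it lifts to self-adjoint matrices $\beta_n(\gamma)$ with spectrum in $\{0,\pm2\}$. A matrix at distance less than $2$ from $\beta_n(\gamma)$ has at least the same rank. Let $\rho_n$ be the largest rank of $\beta_n(s)$, where $s$ runs through a finite symmetric generating set of $\Gamma$. For $\omega$-almost all $n$ we have $\rho_n\ge1$ and, by the cocycle identity, ${\rm rank}\,\beta_n(\gamma)\le|\gamma|\rho_n$.

Let $H_n$ be $M_{d_n}(\mathbb C)$ with the Hilbert norm $({\rm Tr}(a^*a)/\rho_n)^{1/2}$, and let $H$ be the Hilbert space ultraproduct. Conjugation gives a homomorphism $\sigma$ from $\Lambda$ to the unitary group of $B=\prod_\omega B(H_n)$, which acts on $H$. The sequences $(\beta_n(\gamma))$ define vectors $\tilde\beta(\gamma)\in H$. The error in the cocycle identity has rank $O(\rho_n)$ and operator norm tending to $0$, so $\tilde\beta$ is a cocycle. It is non-zero by the choice of $\rho_n$.

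By property (T), $\tilde\beta(\gamma)=\xi-\sigma(\gamma)\xi$ for some $\xi\in H$. This vector is fixed by $t\Gamma t^{-1}$. Let $p\in B$ be the image of the Kazhdan projection of $\Gamma$. Then $p\le\sigma(t)p\sigma(t)^*$, and equality holds because $B$ is a finite $C^*$-algebra. Hence $\xi$ is fixed by $\Gamma$, and $\tilde\beta=0$. This is a contradiction.
\end{proof}

We turn to the partial converse of Theorem \ref{main}.

\begin{theorem}\label{obstr}
Every countable $\Fc$-approximable group $G$ has a normal subgroup $N$ with the following properties.
\begin{enumerate}
\item The group $G/N$ is LEF.
\item If the normal closure in $G$ of a finite subset of $N$ is perfect, then it is trivial.
\item If $x,t,y\in N$ satisfy $x^2=t^3=e$, $xyx^{-1}=y^{-1}$ and $tyt^{-1}=y^2$, then $y=e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Embed $G$ into a metric ultraproduct of groups $C_n\in\Fc$ along an ultrafilter $\omega$. Choose a representative $(g_n)$ for each $g\in G$. For $g,h\in G$, the element $g_nh_n(gh)_n^{-1}$ lies in $K(C_n)$ for $\omega$-almost all $n$. So we obtain a homomorphism from $G$ to the algebraic ultraproduct of the finite groups $C_n/K(C_n)$. Let $N$ be its kernel. Then (1) holds.

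Let $X\subset N$ be finite with perfect normal closure $M$. The group $[M,M]$ is generated by commutators of $G$-conjugates of elements of $X\cup X^{-1}$. Hence there is $m\ge1$ such that each $x\in X$ is a product of at most $m$ such commutators. For any $0<\varepsilon\le1/(72m^2)$, the set $\{x_n\mid x\in X\}$ satisfies the hypothesis of Lemma \ref{perfect} for $\omega$-almost all $n$. Thus $\lim_\omega\ell(x_n)=0$, that is, $x=e$ for all $x\in X$. This proves (2).

Assertion (3) follows in the same way from Lemma \ref{primes}, applied to the nilpotent groups $K(C_n)$.
\end{proof}

\begin{corollary}\label{solv}
Every countable solvable group of derived length at most three is $\Fc$-approximable. There is a finitely generated solvable group of derived length four that is not. In particular, neither amenability nor the MF property implies $\Fc$-approximability.
\end{corollary}
\begin{proof}
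Finitely generated metabelian groups are residually finite \cite{Ha}, so all metabelian groups are LEF. If $G$ has derived length at most three, Theorem \ref{main} therefore applies with $N=G''$.

For the example, let $A$ be the affine group of $\F_7$. Let $y\in A$ be translation by $1$, and let $x$ and $t$ be multiplication by $-1$ and by $2$. These satisfy the relations in Theorem \ref{obstr}(3). Put
$$B=\langle a,b\mid bab^{-1}=a^2\rangle,\qquad G=\Big(\bigoplus_{B/\langle a\rangle}A\Big)\rtimes B.$$
Both $A$ and $B$ are metabelian, so $G$ has derived length at most four. Identify $A$ with the summand at the trivial coset. Then $G$ is generated by $A$ and $B$, and $A$ commutes with $a$.

The element $h=b^{-1}ab$ satisfies $h^2=a$ and $h\notin\langle a\rangle$. In a finite group, an element conjugate to its square has odd order, and is therefore a power of its square. Hence every element that commutes with the square commutes with the element itself. This last implication passes to algebraic ultraproducts of finite groups. So $h$ commutes with $A$ in every LEF quotient of $G$.

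Suppose that $G$ is $\Fc$-approximable, and let $N$ be as in Theorem \ref{obstr}. Then $x'=[x,h]$ and $t'=[t,h]$ lie in $N$. They differ from $x$ and $t$ by the factors $hx^{-1}h^{-1}$ and $ht^{-1}h^{-1}$, which belong to another summand. Hence they have orders $2$ and $3$, and they act on $y$ as $x$ and $t$ do. Moreover, $y=[t',y]\in N$. Theorem \ref{obstr}(3) gives $y=e$, which is false. So $G$ is not $\Fc$-approximable, and by the first part its derived length is exactly four.

Finally, $G$ is amenable, and countable amenable groups are MF by \cite{TWW}.
\end{proof}

The example shows that ``residually nilpotent'' cannot be replaced by ``metabelian'' in Theorem \ref{main}.

\begin{corollary}\label{simple}
A countable simple group is $\Fc$-approximable if and only if it is LEF. A finitely generated group has a non-trivial $\Fc$-approximable quotient if and only if it has a non-trivial LEF quotient. For a finitely presented group, this is equivalent to having a non-trivial finite quotient.
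\end{corollary}
\begin{proof}
Let $G$ be $\Fc$-approximable, and let $N$ be as in Theorem \ref{obstr}. If $G$ is simple and non-abelian, it is perfect and normally generated by one element. Thus $N\ne G$, so $N$ is trivial and $G$ is LEF. Abelian simple groups are finite.

If $G$ is finitely generated and has no non-trivial LEF quotient, then $G$ is perfect and $N=G$. Hence $G$ is trivial. Applied to quotients, this proves the second assertion. For the third, a homomorphism from a finitely presented group to an algebraic ultraproduct of finite groups is induced by homomorphisms to almost all of the factors.
\end{proof}

\begin{remark}
The linear estimate of \cite{Th} also extends to every finite presentation $\langle S\mid R\rangle$ without non-trivial finite quotients. Such a group is perfect. So there are $m,D\ge1$ such that, in the free group, each $s\in S$ is a product of at most $m$ commutators of conjugates of elements of $S^{\pm1}$ and at most $D$ conjugates of elements of $R^{\pm1}$.

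Let $\varphi$ map the free group onto $C\in\Fc$, with $\ell(\varphi(r))\le\varepsilon\le1/(72Dm^2)$ for all $r\in R$. Then $C/K(C)$ is a finite quotient of $\langle S\mid R\rangle$, so $C=K(C)$. Lemma \ref{perfect} gives $\ell(\varphi(s))\le2D\varepsilon$ for all $s\in S$.
\end{remark}

\begin{remark}
A finitely presented group with an infinite simple normal subgroup is never $\Fc$-approximable. That subgroup dies in every finite quotient, hence in every LEF quotient, and Theorem \ref{obstr}(2) applies. This covers Thompson's groups $F$, $T$ and $V$. It also covers Houghton's group $H_3$, which is finitely presented \cite{Br} and elementary amenable. So the second and third questions have finitely presented counterexamples as well.
\end{remark}

\end{document}
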